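# A short proof of the list-size theorem for Levenshtein's reconstruction problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junnila, Laihonen and Lehtilä determined, for large $n$, the largest intersection of $h$ balls of radius $e+\ell$ in $\{0,1\}^n$ whose centres are at mutual distance at least $2e+1$. This gives the exact number of channels needed for each list size in Levenshtein's sequence reconstruction problem. We give a short, self-contained proof. It also lowers the required length from order $\ell^2(e+1)(e+\ell)^2$ to order $\ell(e+1)^3$.

## 1. Introduction

Identify binary words of length $n$ with subsets of $[n]$, so that $d(x,y)=|x\triangle y|$. A *translation* is an isometry $x\mapsto x\triangle z$. Fix integers $e\ge0$ and $\ell\ge2$, and put
$$k=e+1,\qquad r=\ell-1,\qquad t=e+\ell=k+r,\qquad V(n,r)=\sum_{i=0}^r\binom ni .$$
A *code* is a set of words at mutual distance at least $2e+1=2k-1$. For any nonempty family $C$ of words, let
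$$I(C)=\{y\subseteq[n]: d(y,c)\le t\text{ for all }c\in C\}.$$
Let $N_h$ be the maximum of $|I(C)|$ over codes with $h$ words.

In Levenshtein's problem [1], a codeword is sent through several channels. Each channel makes at most $t$ substitutions, and the outputs are distinct. A set $Y$ of outputs is consistent with every word of $C$ exactly when $Y\subseteq I(C)$. So $N_h+1$ is the least number of channels that guarantees, for every code, a list of fewer than $h$ candidates.

### Previous results

Levenshtein [1] determined $N_2$, and Yaakobi and Bruck [2] determined $N_3$. Junnila, Laihonen and Lehtilä proved in [3] that $N_{\ell+2}=V(n,r)$ for large $n$, and found the remaining values in [4]. To state their result, define
$$F(a_1,\dots,a_h)=V(n,r)+\sum_{w\ge\ell}\ \sum_{(i_1,\dots,i_h)}\binom{n-\sum_j a_j}{w-\sum_j i_j}\prod_{j=1}^h\binom{a_j}{i_j}.$$
The inner sum is over nonnegative integers with $(w+a_j-t)/2\le i_j\le a_j$ for all $j$ and $\sum_j i_j\le w$. Also let
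$$n(e,\ell,b)=(\ell-1)^2\left(b-e+(e+1)\left(b-3e-2e^2+eb+\binom{b-2e-1}{2}\right)\right)+\ell-2 .$$

**Theorem A** ([4], Theorems 10 and 11 in the arXiv version). *If $3\le h\le\ell+1$, $b\ge\max\{3t,4e+4\}$ and $n\ge n(e,\ell,b)$, then*
$$N_h=F(k,k,\dots,k)=F(k-1,k,\dots,k).$$

The index sets of these two expressions are called $W_w$ and $W'_w$ in [4].

The proof in [4] rests on two technical results, Lemmas 18 and 19 of [3]. The first finds an output with many errors outside a prescribed set of coordinates. The second shows that the candidates are at mutual distance at most $2e+2$. Repeated use of the first, with an analysis of supports, then leaves two configurations. A separate weight-by-weight argument shows that they give the same count.

I know of no other proof. Recent papers treat larger alphabets and unequal radii [5], and three balls of linear radius [6]. Both refer to [4] for the present case.

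### What is new

Call a family of pairwise disjoint sets a *star* if their sizes are $k,k,\dots,k$ or $k-1,k,\dots,k$. Every star is a code. Put
$$n_0=(2r-1)\left(\frac{4k}3+1\right)^3=(2\ell-3)\left(\frac{4e+7}{3}\right)^3 .$$

**Theorem B.** *Let $h\ge3$ and $n\ge\max\{n_0,hk\}$, and let $C$ be a code with $h$ words.*

1. *If $C$ is a translate of a star, then $|I(C)|=F(k,k,\dots,k)=F(k-1,k,\dots,k)$.*
2. *Otherwise $|I(C)|\le V(n,r)$.*

*In particular, $N_h=F(k,k,\dots,k)=F(k-1,k,\dots,k)$.*

The hypotheses of Theorem A imply $hk\le n_0\le n(e,\ell,b)$, as checked in Section 3. So Theorem B contains Theorem A for all parameter values. For fixed $e$, the required length drops from quartic to linear in $\ell$. For example, when $e=1$ and $\ell=10$, it drops from $82952$ to $839$.

The main contribution is the proof, which occupies Section 2 and uses no outside results. We put the origin at the majority of any three codewords. One count then shows that if $|I(C)|>V(n,r)$, every codeword has weight at most $k$, and such a code is automatically a star. No preliminary bound on pairwise distances, analysis of supports, or manipulation of binomial sums is needed.

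**Credit.** The extremal configurations and their enumeration come from [4]. The idea of working with three codewords and a bounded set of coordinates comes from [3]. Lemma 1 is an instance of the classical down-compression argument, as used by Kleitman [7]. Monotonicity of this kind is known for two and three balls, as is the parity effect for two balls; see for example [6, 8].

## 2. The proof

To *erase* a point $x\in[n]$ from a family $C$ is to replace $C$ by $C-x=\{c\setminus\{x\}:c\in C\}$. The ground set remains $[n]$.

**Lemma 1.** *For every nonempty family $C$ we have $|I(C)|\le|I(C-x)|$. Equality holds if all members of $C$ have the same size.*

*Proof.* Split all words into pairs $\{y,\,y\cup\{x\}\}$ with $x\notin y$. Fix a pair, and let $\delta=\max_{c\in C}d(y,c\setminus\{x\})$. If $\delta<t$, both words lie in both intersections. If $\delta>t$, neither word lies in either.

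Suppose $\delta=t$, and call $c$ *tight* if it attains the maximum. Exactly one word of the pair, namely $y$, lies in $I(C-x)$. A word of the pair lies in $I(C)$ if and only if it agrees at $x$ with every tight $c$. At most one word does so, which proves the inequality.

For every tight $c$ we have $|c\setminus\{x\}|\equiv t+|y|\pmod 2$. So if all sizes $|c|$ are equal, the tight words agree with each other at $x$, and exactly one word of the pair lies in $I(C)$. ∎

**Lemma 2.** *Let $n\ge n_0$. Suppose a code $C$ contains three pairwise disjoint words $c_1,c_2,c_3$, and a word $c$, possibly one of these three, with $|c|>k$. Then $|I(C)|\le V(n,r)$.*

*Proof.* Since disjoint words are at distance equal to the sum of their sizes, we have
$$|c_i|+|c_j|\ge2k-1\quad(1\le i<j\le3),\qquad |c|>k. \tag{1}$$
We use only (1) and the disjointness of $c_1,c_2,c_3$.

*Step 1: shrink the centres.* Order the three words so that $|c_1|\le|c_2|\le|c_3|$. Then $|c_2|\ge k$. Choose a set $D$ as follows.

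- If $|c_1|\ge k-1$, let $D$ be the union of subsets of $c_1,c_2,c_3,c$ of sizes $k-1,\,k,\,k,\,k+1$ respectively.
- Otherwise, let $D$ consist of $c_1$ and $2k-1-|c_1|$ points from each of $c_2$ and $c_3$. This number exceeds $k$, and we take $c=c_2$.

In both cases $|D|\le4k$. Erasing all points outside $D$ preserves (1), and by Lemma 1 it does not decrease $|I(C)|$. So we may assume that every member of $C$ is a subset of $D$.

*Step 2: describe the words of $I(C)$.* Let $y\in I(C)$. For $i\ne j$, disjointness gives
$$2t\ \ge\ d(y,c_i)+d(y,c_j)=|c_i|+|c_j|+2\,|y\setminus(c_i\cup c_j)| .$$
By (1) and integrality, $|y\setminus(c_i\cup c_j)|\le r$.

Split $D$ into $P_1=c_1$, $P_2=c_2$ and $P_3=D\setminus(c_1\cup c_2)$, and put $s=r-|y\setminus D|$. Each $P_i$ misses two of $c_1,c_2,c_3$, so
$$|y\cap P_i|\le s\qquad(i=1,2,3). \tag{2}$$
Moreover $s\ge1$. Otherwise (2) would make $y$ an $r$-set disjoint from $D$, and then $d(y,c)=r+|c|>t$.

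*Step 3: count them.* Call a subset of $D$, possibly empty, a *block* if it has at most one point in each $P_i$. By the AM–GM inequality, the number of blocks is
$$m=\prod_{i=1}^3(|P_i|+1)\le\left(\frac{4k}3+1\right)^3 .$$
Hence $n+m\ge2rm$.

Form an alphabet of $n+m$ letters, one for each point of $[n]$ and one for each block. By (2), the set $y\cap D$ is a union of $s\ge1$ blocks, not necessarily distinct. These blocks and the $r-s$ points of $y\setminus D$ determine $y$. So $|I(C)|$ is at most the number of sets of at most $r$ letters that contain a block letter.

By symmetry, a uniformly random set of at most $r$ letters contains any given letter with probability at most $r/(n+m)$. It therefore contains a block letter with probability at most $rm/(n+m)\le\frac12$. So the sets with a block letter are no more numerous than the sets without one, and there are $V(n,r)$ of those. ∎

**Proof of Theorem B.** Translations do not change $|I(C)|$.

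For part 1, let $C=\{c_1,\dots,c_h\}$ be a star with $|c_j|=a_j$. All $V(n,r)$ words of size at most $r$ lie in $I(C)$. A word $y$ with $|y|=w\ge\ell$ and $|y\cap c_j|=i_j$ lies in $I(C)$ exactly when $w+a_j-2i_j\le t$ for all $j$. Hence $|I(C)|=F(a_1,\dots,a_h)$. Erasing one point of a star with sizes $k,k,\dots,k$ gives a star with sizes $k-1,k,\dots,k$. By the equality case of Lemma 1, the two values of $F$ agree.

For part 2, suppose $|I(C)|>V(n,r)$. Translate $C$ by the coordinatewise majority of any three codewords. These three become pairwise disjoint, so by Lemma 2 every codeword now has size at most $k$. Any two distinct codewords $c,c'$ satisfy
$$2k-1\le|c|+|c'|-2|c\cap c'| .$$
This forces $c\cap c'=\emptyset$, with sizes $k,k$ or $k-1,k$. So the translated code is a star.

Finally, stars with $h$ words exist because $n\ge hk$, and $F\ge V(n,r)$. This gives the value of $N_h$. ∎

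## 3. Theorem B contains Theorem A

Since $r\ge1$,
$$n_0\ge4k(2r-1)\ge(r+3)k=(\ell+2)k. \tag{3}$$
So $hk\le n_0$ whenever $h\le\ell+2$.

Expanding the binomial coefficient in the definition of $n(e,\ell,b)$ gives
$$n(e,\ell,b)=r^2\left(b+1+\tfrac12kb(b-2k+1)\right)+r-1 .$$
The hypothesis on $b$ gives $b\ge3k+3$ and $b-2k+1\ge2k+1$. So the bracket is at least
$$3k+4+\tfrac32k(k+1)(2k+1)=\left(\frac{4k}3+1\right)^3+\frac{k(34k^2-45k+27)}{54}+3 .$$
The quadratic $34k^2-45k+27$ has negative discriminant, so it is positive. Since $r^2\ge2r-1$, we get $n(e,\ell,b)>n_0$. Theorem A follows.

## 4. Two further results from the same proof

Theorem B also recovers the list bound $\ell+1$ of [3, Theorem 20] for $\ell\ge2$, and the strict monotonicity of $N_h$ proved in [4]. Both now hold with the smaller threshold.

**Corollary.** *If $n\ge n_0$, then $N_2>N_3>\dots>N_{\ell+2}=V(n,\ell-1)$. In particular, $V(n,\ell-1)+1$ channels always give a list of at most $\ell+1$ candidates.*

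*Proof.* By (3), there are disjoint $k$-sets $c_1,\dots,c_{\ell+2}$ in $[n]$. Write $I_h=I(\{c_1,\dots,c_h\})$, so that $I_h\supseteq I_{h+1}$. Then $N_2\ge|I_2|$, and Theorem B gives $N_h=|I_h|$ for $3\le h\le\ell+2$.

For $2\le h\le\ell+1$, take one point from each $c_j$ with $j\ne h+1$. The resulting word is at distance $t$ from each such $c_j$, and at distance $t+2$ from $c_{h+1}$. It lies in $I_h\setminus I_{h+1}$, so $N_h>N_{h+1}$.

Now let $y\in I_{\ell+2}$ and $i=\min_j|y\cap c_j|$. Then $(r+3)i\le|y|\le r+2i$. This forces $i=0$ and $|y|\le r$. Conversely, every word of size at most $r$ lies in $I_{\ell+2}$. Hence $N_{\ell+2}=V(n,r)$. ∎

## References

1. V. I. Levenshtein, Efficient reconstruction of sequences, *IEEE Trans. Inform. Theory* 47 (2001), 2–22.
2. E. Yaakobi and J. Bruck, On the uncertainty of information retrieval in associative memories, *IEEE Trans. Inform. Theory* 65 (2019), 2155–2165.
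3. V. Junnila, T. Laihonen and T. Lehtilä, On Levenshtein's channel and list size in information retrieval, *IEEE Trans. Inform. Theory* 67 (2021), 3322–3341.
4. V. Junnila, T. Laihonen and T. Lehtilä, The Levenshtein's sequence reconstruction problem and the length of the list, *IEEE Trans. Inform. Theory* 70 (2024), 1050–1066; arXiv:2211.08812.
5. V. Junnila, T. Laihonen, T. Lehtilä and P. Padavu Devaraj, The size of the intersection of $q$-ary Hamming balls, arXiv:2606.09158 (2026).
6. B. Vu, S. Wang and V. K. Vu, List reconstruction problem with list size two, arXiv:2605.23638 (2026).
7. D. J. Kleitman, On a combinatorial conjecture of Erdős, *J. Combin. Theory* 1 (1966), 209–214.
8. P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, arXiv:1807.09618, Section 4.5.
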